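\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\XOR}{\textsc{Xor}}
\newcommand{\Dcc}{\mathrm{D}^{cc}}
\newcommand{\Rcc}{\mathrm{R}^{cc}}
\newcommand{\Qcc}{\mathrm{Q}^{cc}}
\newcommand{\Ddt}{\mathrm{D}^{dt}}
\newcommand{\Dand}{\mathrm{D}^{\wedge dt}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\mbs}{\mathrm{MBS}}
\newcommand{\udisj}{\mathrm{udisj}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\srank}{\mathrm{rank}_{\pm}}
\newcommand{\orank}{\mathrm{orank}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\tail}{\mathrm{tail}}
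\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}

\title{Unique Disjointness Is the Only Obstruction for \AND-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \AND-function is a communication problem $F(x,y)=f(x\wedge y)$, where $f$ is a total Boolean function on $n$ bits. Recent work on sparsity in the De Morgan basis shows that the deterministic and quantum communication complexities of such a problem are polynomially related, up to $\log n$ factors. We show that a single pattern is responsible. If the largest instance of unique disjointness inside $F$ has size $u$, then $F$ has a deterministic protocol of cost $\widetilde O(u^4)\log^2 n$. Hence a polynomial lower bound for unique disjointness, in any model, extends to every hard \AND-function.

We then go beyond bounded error. We prove that every hard \AND-function contains a large exact copy of set disjointness or has large sign-rank. It follows that the log-rank bound for \AND-functions survives when rank is replaced by the nondeterministic ranks of $F$ and its complement, and that $\mathsf{QMA}\cap\mathsf{coQMA}=\mathsf{P}$ for these problems. With randomized protocols in place of deterministic ones, both theorems extend to every fixed gadget other than \XOR, for which they are false.
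\end{abstract}

\section{Introduction}

For total Boolean functions, the main query complexity measures are polynomially related, and there is a combinatorial reason. A function that is hard for decision trees has large block sensitivity \cite{Nisan91}, so it contains a promise version of \OR. One lower bound for that promise problem then applies to every hard function. This is how Nisan and Szegedy \cite{NS94} related exact and approximate degree.

In communication complexity there is no such collapse. Equality separates deterministic from randomized protocols. Approximate rank fails to capture randomized protocols \cite{CMS20}, and quantum protocols can be exponentially cheaper than randomized ones for a total function \cite{Gav26}. The \emph{\AND-functions}
\[
F(x,y)=(f\circ\AND)(x,y)=f(x_1\wedge y_1,\dots,x_n\wedge y_n)
\]
are an exception. This class includes set disjointness and inner product, and its systematic study goes back to Buhrman and de Wolf \cite{BW01}. The rank of $F$ equals $\spar(f)$, the number of monomials of $f$ in the De Morgan basis. Knop, Lovett, McGuire and Yuan \cite{KLMY21} bounded the deterministic complexity $\Dcc(F)$ by a polynomial in $\log\spar(f)$ and $\log n$. Chattopadhyay, Dahiya and Lovett \cite{CDL25} proved that approximating $f$ changes $\log \spar(f)$ only polynomially, up to a $\log n$ factor. Building on this, Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett \cite{BBCDL26} showed that the quantum and randomized complexities satisfy
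\begin{equation}\label{eq:known}
\Dcc(F)=O(\Qcc(F)^7\log^2 n)\qquad\text{and}\qquad \Dcc(F)=O(\Rcc(F)^5\log^2n).
\end{equation}

Their proof starts from a low-weight approximation of the communication matrix, so it concerns the models that provide one. We ask instead what a hard \AND-function must \emph{contain}.

\begin{definition}
Let $F$ be a Boolean matrix. Define $\udisj(F)$ as the largest $u$ for which there are rows $x_S$ and columns $y_T$, indexed by $S,T\subseteq[u]$, and a bit $b$, such that
\[
F(x_S,y_T)=b\ \text{ if } S\cap T=\emptyset,\qquad F(x_S,y_T)=1-b\ \text{ if } |S\cap T|=1 .
\]
Define $\disj(F)$ in the same way, with the value $1-b$ required whenever $S\cap T\neq\emptyset$.
\end{definition}

Let $\Dand(f)$ be the least depth of a deterministic decision tree for $f$ that may query the \AND{} of any set of variables. Simulating such a tree gives $\Dcc(F)\le 2\Dand(f)$. Throughout, $f$ is total and nonconstant, and $n\ge2$.

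\begin{theorem}[Main Theorem]\label{thm:A}
Let $F=f\circ\AND$ and $u=\udisj(F)$. Then
\[
\log\spar(f)=O(u^2\log(2u)\log n)\qquad\text{and}\qquad \Dand(f)=O(u^4\log(2u)\log^2 n).
\]
\end{theorem}

Thus $\udisj$ does for \AND-functions what block sensitivity does for decision trees. Take any complexity measure that does not increase on submatrices, and is polynomially large on unique disjointness and on its negation. On \AND-functions, that measure bounds $\Dcc$ up to a polynomial and $\log n$ factors.

\begin{remark}
Since $u=O(\Rcc(F))$ \cite{KS92,Raz92}, we obtain $\Dcc(F)=\widetilde O(\Rcc(F)^4)\log^2n$, which improves the second bound in \eqref{eq:known}. Since $u=O(\Qcc(F)^2)$ \cite{Raz03}, we also obtain a new proof of the quantum--classical equivalence. Its exponent is $8$, so the first bound in \eqref{eq:known} remains better.
\end{remark}

Some models solve unique disjointness cheaply. For example, the matrix $(1-|S\cap T|)_{S,T}$ has rank at most $u+1$, is nonzero on disjoint pairs, and vanishes on uniquely intersecting pairs. Theorem~\ref{thm:A} therefore says nothing about nondeterministic rank. Our second theorem handles such models. The \emph{sign-rank} $\srank(F)$ is the least rank of a real matrix that is positive where $F=1$ and negative where $F=0$. Its logarithm is the unbounded-error communication complexity, up to an additive constant \cite{PS86}.

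\begin{theorem}\label{thm:B}
Let $F=f\circ\AND$, $a=\disj(F)$ and $t=\log\srank(F)$. Then
\[
\log\spar(f)=O((at)^4\log n)\qquad\text{and}\qquad \Dand(f)=O((at)^{12}\log^2n).
\]
\end{theorem}

So an \AND-function is easy for deterministic protocols, or contains a large copy of disjointness, or is hard even with unbounded error. Disjointness and inner product show that neither of the last two cases can be omitted. We have not optimized the exponents.

To state the consequences, let the \emph{one-sided rank} $\orank(F)$ be the least rank of a real matrix $M$ with
\[
|M(x,y)|\ge1\ \text{ if }F(x,y)=1,\qquad |M(x,y)|\le 1/3\ \text{ if }F(x,y)=0 .
\]
The entries on $1$-inputs may be arbitrarily large. After scaling, this includes every matrix whose support is $F^{-1}(1)$. The least rank of such a matrix is the \emph{nondeterministic rank}, which characterizes nondeterministic quantum communication \cite{dW03}.

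\begin{corollary}\label{cor:one}
Let $F=f\circ\AND$. Then $\Dcc(F)$ is at most a polynomial in $\log n$ and any one of the following quantities:
\begin{enumerate}
\item[(a)] $\log\orank(F)+\log\orank(\neg F)$;
\item[(b)] the sum of the logarithms of the nondeterministic ranks of $F$ and $\neg F$;
\item[(c)] the sum of the $\mathsf{QMA}$ communication complexities of $F$ and $\neg F$, without prior entanglement.
\end{enumerate}
Moreover, if $f=p/q$ on $\{0,1\}^n$, where $q$ never vanishes and $p,q$ have at most $s$ monomials each, then $\log\spar(f)=O(\log^8(2s)\log n)$.
\end{corollary}

Part (a) contains, up to the exponents, the log-rank theorem of \cite{KLMY21} and the log-approximate-rank theorem of \cite{BBCDL26}. Part (b) is a communication analogue of the theorem that rational degree is polynomially related to degree \cite{KKWY26}. The last statement says that, on the logarithmic scale, division does not help sparse representations of Boolean functions.

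\paragraph{General gadgets:} For a finite gadget $g:X\times Y\to\{0,1\}$, write $(f\circ g)(x,y)=f(g(x_1,y_1),\dots,g(x_n,y_n))$. We determine the gadgets for which the two theorems hold.

\begin{theorem}\label{thm:gadget}
Fix a gadget $g$ that is not of the form $\phi(x)\oplus\psi(y)$. Then every $G=f\circ g$ satisfies
\[
\Rcc(G)\le\poly(\udisj(G),\log n)\quad\text{and}\quad \Rcc(G)\le\poly(\disj(G),\log\srank(G),\log n).
\]
If $g(x,y)=\phi(x)\oplus\psi(y)$ with $\phi$ and $\psi$ nonconstant, both bounds fail.
\end{theorem}

In the remaining case $g$ depends on only one player's input, and $G$ is trivial. The best exponent in Theorem~\ref{thm:A} lies between $2$ and $4$ (Section~\ref{sec:opt}), and we leave it open.

\begin{question}
Is $\Dand(f)\le\udisj(f\circ\AND)^3\cdot(\log n)^{O(1)}$, in analogy with the cubic bound on decision tree depth in terms of block sensitivity?
\end{question}

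\subsection{Our Method}

An input at which many changes from $0$ to $1$ alter $f$ gives unique disjointness at once. Changes from $1$ to $0$ need not. The function $\AND_n$ has $n$ of them at one input, yet $\AND_n\circ\AND$ is trivial. On the other hand, $\AND_n\circ\OR_2$ has few sensitive changes of the first kind, and it is hard. Its hardness comes from having \emph{many} inputs with sensitive $1$'s. Alice holds one of these inputs, Bob deletes a set of $1$'s, and Bob does not know which of his deletions matter.

We show that large sparsity always produces one of these two situations. It supplies a set $V$ of variables and, for every $m\subseteq V$, a restriction of full degree on $m$. Huang's theorem gives a sensitive input in each restriction. The difficulty is that these inputs are unrelated, and each may have many insensitive $1$'s. Deleting one of those would leave the region where we know the value of $f$. A double count finds a window $W\subseteq V$ that exponentially many of the inputs meet in sensitive positions only. A shattered subset of $W$ is then the universe of the disjointness instance.

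For Theorem~\ref{thm:B}, we show that each restriction either contains a full \OR{} on disjoint blocks, or has a further restriction with large block sensitivity at \emph{every} input. A random labeling of $V$ aligns these structures for many $m$ at once. In the first case this gives a disjointness submatrix. In the second, Forster's normalization turns a low-rank sign representation into a nearly low-degree polynomial. At the input where this polynomial is largest in absolute value, the block sensitivity must be small, which is a contradiction.

\subsection{Other Related Work}

Claim~\ref{cl:core}, which gives restrictions of full degree on a fixed set of variables, is the semi-adaptive restriction statement of \cite{BBCDL26}. It grew out of the adaptive restrictions of \cite{CDL25,CDL26}. Embedding unique disjointness through sensitive blocks is a known technique \cite{Zhang09,KLMY21}. Quantum--classical equivalence was known for gadgets containing both \AND{} and \OR{} \cite{Zhang09,She10}, and for an equality gadget \cite{CDL26}.

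From Kothari, Kovacs-Deak, Wang and Yang \cite{KKWY26} we take the idea of examining a sign representation at its maximum, together with the resulting small certificates. One-sided rank is modeled on the approximate nondeterministic degree studied in \cite{KKWY26,PP26}. Averaging over the coordinates outside a random set appears in the pattern matrix method \cite{She11} and in \cite{BBCDL26}. Razborov and Sherstov \cite{RS10} combined pattern matrices with Forster's method.

\section{Preliminaries}

We identify a Boolean vector with its set of $1$'s. Thus $F(x,y)=f(x\cap y)$, and $z\oplus B$ is $z$ with the block $B$ flipped. Logarithms are to base $2$. Randomized protocols use public coins, and randomized and quantum protocols have error at most $1/3$. We write $\Ddt$ for ordinary decision tree depth, which is at least the degree and at least the sensitivity.

\begin{definition}[Sensitive Blocks]
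A block $B$ is \emph{sensitive} for $f$ at $z$ if $f(z\oplus B)\ne f(z)$. It is \emph{upward} if $B\cap z=\emptyset$, and \emph{downward} if $B\subseteq z$. The \emph{block sensitivity} at $z$ is the largest number of disjoint sensitive blocks at $z$. The \emph{monotone block sensitivity} $\mbs(f)$ is the largest number of disjoint upward sensitive blocks at any one input.
\end{definition}

An upward sensitive block at $z$ gives a $2\times2$ submatrix of $F$ with exactly one exceptional entry. Hence $\udisj(F)\ge\disj(F)\ge1$ and $\srank(F)\ge2$.

\begin{theorem}[{\cite[Lemma 3.2, Claim 4.4, Lemma 4.6]{KLMY21}}]\label{thm:klmy}
$\Dand(f)=O(\mbs(f)^2\cdot\log(2\,\spar(f))\cdot\log n)$.
\end{theorem}

\begin{theorem}[\cite{Huang19,ABKRT21}]\label{thm:huang}
For a Boolean function $g$, consider the graph formed by the cube edges on which $g$ changes value. Its adjacency matrix has operator norm at least $\sqrt{\deg(g)}$. Also $\Ddt(g)=O(\mathrm{s}(g)^6)$, where $\mathrm{s}(g)$ is the sensitivity of $g$.
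\end{theorem}

A set family \emph{shatters} $X$ if its intersections with $X$ include every subset of $X$.

\begin{theorem}[\cite{Sauer72,Shelah72}]\label{thm:sauer}
A family of subsets of $[N]$ that shatters no set of size $v+1$ has at most $(N+1)^v$ members. If $1\le v\le N$, it has at most $(eN/v)^v$ members.
\end{theorem}

\begin{theorem}[\cite{For02}]\label{thm:forster}
Let $v_1,\dots,v_N\in\R^r$, with $N\ge r$, be such that every $r$ of them are linearly independent. Then there is an invertible matrix $L$ for which the unit vectors $w_i=Lv_i/\|Lv_i\|$ satisfy $\E_i\langle \xi,w_i\rangle^2=1/r$ for every unit vector $\xi$.
\end{theorem}

Fourier coefficients $\widehat v(J)$ are taken with respect to the characters $(-1)^{|J\cap Y|}$ and the uniform distribution. We also use them for vector-valued functions. Hypercontractivity \cite[Chapter 9]{OD14} says that $\sum_J\eta^{|J|}\widehat\omega(J)^2\le\|\omega\|_{1+\eta}^2$ for real-valued $\omega$ and $0<\eta\le1$. The following is the argument of \cite{NS94}, in the form we need.

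\begin{claim}\label{cl:markov}
Let $p$ be a real function on a Boolean cube, and let $H=\max|p|>0$ be attained at $z$. Suppose $p$ is pointwise within $H/10$ of a polynomial of degree at most $d$, where $d\ge1$. If $B_1,\dots,B_\beta$ are disjoint blocks with $p(z\oplus B_j)/p(z)\le1/5$ for all $j$, then $\beta<4d^2$.
\end{claim}

\begin{proof}
Assume $p(z)=H$, and let $q$ be the approximating polynomial. Let $Q(\tau)$ be the expected value of $q$ when, starting from $z$, each block is flipped independently with probability $\tau$. Then $Q$ has degree at most $d$, and $|Q|\le1.1H$ on $[0,1]$. Moreover,
\[
Q'(0)=\sum_j\bigl(q(z\oplus B_j)-q(z)\bigr)\le-0.6H\beta .
\]
The Markov brothers' inequality gives $|Q'(0)|\le2.2Hd^2$. Hence $\beta\le 11d^2/3$.
\end{proof}

\section{Sparsity vs.\ Unique Disjointness}\label{sec:A}

In this section we prove Theorem~\ref{thm:A}. Write $u=\udisj(F)$.

\paragraph{Proof Overview.} By Theorem~\ref{thm:klmy}, it is enough to bound $\mbs(f)$ and $\spar(f)$. Upward blocks give unique disjointness directly. If the sparsity is large and upward blocks are few, we find many inputs with many downward sensitive coordinates, and we assemble them into unique disjointness.

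\paragraph{Organization of this section.} Section~\ref{sec:window} constructs the inputs and the window. Section~\ref{sec:together} proves the theorem, and Section~\ref{sec:opt} discusses tightness.

\subsection{The Window and Its Properties}\label{sec:window}

\begin{claim}\label{cl:mbs}
$\mbs(f)\le u$.
\end{claim}

\begin{proof}
Let $B_1,\dots,B_\mu$ be disjoint upward sensitive blocks at $z$. For $S\subseteq[\mu]$, put $x_S=y_S=z\cup\bigcup_{j\in S}B_j$. Then $x_S\cap y_T=z\cup\bigcup_{j\in S\cap T}B_j$, which gives the required values with $b=f(z)$.
\end{proof}

Regard the monomials of $f$ as subsets of $[n]$, and let $\vc(f)$ be the largest size of a set that they shatter. Theorem~\ref{thm:sauer} gives
\begin{equation}\label{eq:vc}
\log\spar(f)\le\vc(f)\log(n+1).
\end{equation}

\begin{claim}[cf.\ \cite{BBCDL26}]\label{cl:core}
Suppose the monomials of $f$ shatter $V$. For every $m\subseteq V$ there is $\alpha_m\subseteq[n]\setminus V$ such that the function $f_m(z)=f(\alpha_m\cup z)$, defined for $z\subseteq m$, has degree $|m|$.
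\end{claim}

\begin{proof}
Write $f=\sum_{U\subseteq V}c_U\prod_{i\in U}z_i$, where each $c_U$ is a multilinear polynomial in the variables outside $V$. Some monomial meets $V$ in exactly $m$, so $c_m$ is a nonzero polynomial. Choose $\alpha_m$ with $c_m(\alpha_m)\ne0$. This number is the top coefficient of $f_m$.
\end{proof}

\begin{claim}\label{cl:down}
Let $g$ be a Boolean function of degree $k$ with at most $u$ upward sensitive coordinates at every input. Then some input has at least $k/(4u)$ downward sensitive coordinates.
\end{claim}

\begin{proof}
Let $s$ be the largest number of downward sensitive coordinates. Orient the sensitive edges upward, and let $B$ be the adjacency matrix of this directed graph. Its row sums are at most $u$ and its column sums are at most $s$, so $\|B\|\le\sqrt{us}$. By Theorem~\ref{thm:huang}, $\sqrt k\le\|B+B^{\mathsf T}\|\le2\sqrt{us}$.
\end{proof}

The next claim finds the window. It makes no assumption on how $J_m$ depends on $m$.

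\begin{claim}\label{cl:window}
Let $|V|=3k$ and $1\le s\le k$. Suppose each $k$-subset $m$ of $V$ is given a subset $J_m\subseteq m$ of size $s$. Then there is $W\subseteq V$ of size $2k$ such that the family $\{J_m: m\cap W=J_m\}$ has at least $2^s$ distinct members.
\end{claim}

\begin{proof}
For each $m$, exactly $\binom{2k}{2k-s}=\binom{2k}{s}$ sets $W$ of size $2k$ satisfy $m\cap W=J_m$. There are equally many sets of size $k$ and of size $2k$ in $V$. Hence some $W$ satisfies $m\cap W=J_m$ for at least $\binom{2k}{s}$ sets $m$.

Fix this $W$. Since $|V\setminus W|=k$, a given $s$-subset of $W$ equals $m\cap W$ for only $\binom{k}{k-s}=\binom ks$ sets $m$. The number of distinct members is therefore at least $\binom{2k}{s}/\binom ks\ge2^s$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{claim}\label{cl:vc}
$\vc(f)=O(u^2\log(2u))$.
\end{claim}

\begin{proof}
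Let $k=\lfloor\vc(f)/3\rfloor$, and assume $k\ge1$. Take a shattered set $V$ of size $3k$, and put $s=\lceil k/(4u)\rceil$. For each $k$-subset $m\subseteq V$, Claim~\ref{cl:core} gives a function $f_m$ of degree $k$. By Claim~\ref{cl:mbs}, it has at most $u$ upward sensitive coordinates at every input. By Claim~\ref{cl:down}, there are sets $J_m\subseteq z_m\subseteq m$ with $|J_m|=s$ such that every element of $J_m$ is sensitive for $f$ at $\alpha_m\cup z_m$.

Take $W$ from Claim~\ref{cl:window}. For each of the at least $2^s$ sets $J$ that it provides, choose $m$ with $m\cap W=J_m=J$, and put $x^J=\alpha_m\cup z_m$. Then
\[
x^J\cap W=J,\qquad\text{and}\qquad f(x^J\setminus\{i\})\ne f(x^J)\ \text{ for every }i\in J .
\]
For some bit $b$, the family $\mathcal J$ of those $J$ with $f(x^J)=b$ has at least $2^{s-1}$ members.

Suppose $\mathcal J$ shatters $X\subseteq W$. For $S\subseteq X$, choose $J\in\mathcal J$ with $J\cap X=S$, and use the row $x_S=x^J$. For $T\subseteq X$, use the column $y_T=[n]\setminus T$. Since $x_S\cap X=S$, we have
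\[
x_S\cap y_T=x_S\setminus(S\cap T).
\]
The value of $f$ there is $b$ if $S\cap T=\emptyset$, and $1-b$ if $|S\cap T|=1$. Hence $|X|\le u$.

Theorem~\ref{thm:sauer} now gives $2^{s-1}\le(2k+1)^u$. Thus $k\le4u\,(1+u\log(2k+1))$, which implies $k=O(u^2\log(2u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The sparsity bound follows from \eqref{eq:vc} and Claim~\ref{cl:vc}. Substitute it and Claim~\ref{cl:mbs} into Theorem~\ref{thm:klmy}.
\end{proof}

\subsection{Discussion on the Optimality of the Bounds}\label{sec:opt}

\paragraph{The dependence on $n$.} Following \cite{CDL25}, let $f$ accept the inputs with at most one $0$. Its sparsity is $n+1$, so $\Dcc(F)\ge\log(n+1)$. Querying the \AND{} of a random set and of its complement detects two $0$'s with probability at least $1/2$. Hence $\Rcc(F)=O(1)$ and $u=O(1)$. So Theorem~\ref{thm:A} needs some dependence on $n$.

\paragraph{The exponent.} There are total functions $h$ on $N$ bits whose deterministic query complexity is polynomial in $N$ and nearly quadratic in their randomized query complexity \cite{ABBLSS17}. Composing $h$ with inner product on $O(\log N)$ bits gives an \AND-function. The lifting theorem of \cite{CKLM19} then shows that the exponent $4$ cannot be replaced by a constant below $2$.

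\section{Exact Disjointness vs.\ Sign-Rank}\label{sec:B}

In this section we prove Theorem~\ref{thm:B} and derive its consequences. We use the following structure.

\begin{definition}[Evasive Family]
A \emph{$k$-evasive family in $F$} on a set $V$ consists of a function $f_m:\{0,1\}^m\to\{0,1\}$ with $\Ddt(f_m)=k$ for each $k$-subset $m\subseteq V$, together with rows $x(m,X)$ for $X\subseteq m$ and columns $y(Y)$ for $Y\subseteq V$, such that
\[
F(x(m,X),y(Y))=f_m(X\cap Y).
\]
\end{definition}

\paragraph{Proof Overview.} If $\vc(f)$ or $\mbs(f)$ is large, then $F$ contains an evasive family on a large set. We show that such a family forces $\disj(F)$ or $\srank(F)$ to be large.

\paragraph{Organization of this section.} Section~\ref{sec:local} analyzes a single function $f_m$. Section~\ref{sec:select} shows how to align many of them, and Section~\ref{sec:large} proves the theorem. Sections~\ref{sec:one} and~\ref{sec:gadget} prove Corollary~\ref{cor:one} and Theorem~\ref{thm:gadget}.

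\subsection{Two Reasons for Large Decision Tree Depth}\label{sec:local}

An \emph{\OR-pattern of size $A$} in $g$ is an input $c$ with disjoint nonempty blocks $B_1,\dots,B_A$ such that flipping any nonempty collection of these blocks changes the value $g(c)$.

\begin{claim}\label{cl:two}
Let $A,\beta\ge1$ be integers, and suppose $\Ddt(g)\ge2A^2\beta$. Then $g$ has an \OR-pattern of size $A$, or some restriction of $g$ has block sensitivity at least $\beta$ at every input.
\end{claim}

\begin{proof}
Suppose neither holds. We first find small certificates, as in \cite{Nisan91,KKWY26}. A nonconstant restriction $h$ has an input $z$ with block sensitivity less than $\beta$. If $B$ is a minimal sensitive block at $z$, then $z\oplus B$ and the singletons of $B$ form an \OR-pattern. Hence $|B|<A$. Take a maximal collection of disjoint minimal sensitive blocks at $z$. Its union has size less than $A\beta$ and meets every sensitive block. Fixing these variables as in $z$ therefore forces the value of $h$.

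Now build a decision tree in rounds. While the current restriction is nonconstant, query the variables of such a certificate. Suppose that on some path the restriction is still nonconstant after $2A-1$ rounds. Round $j$ queried a set $Q_j$, and these sets are disjoint. Given the earlier answers, some assignment $\gamma_j$ to $Q_j$ forces a value $b_j$. There are $A$ rounds in which $b_j$ equals the same bit $b$.

Choose an input $c$ that is consistent with all the answers and has $g(c)=1-b$. For each of those $A$ rounds, let $B_j\subseteq Q_j$ be the set on which $c$ and $\gamma_j$ differ. It is nonempty because $g(c)\neq b$. Flip any nonempty collection of these blocks, and let $j$ be the earliest round involved. The resulting input agrees with all answers before round $j$, and with $\gamma_j$. Its value is therefore $b$. This is an \OR-pattern of size $A$, a contradiction.

So the tree has at most $2A-1$ rounds, and its depth is less than $2A^2\beta$.
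\end{proof}

\subsection{The Selection Process and Its Properties}\label{sec:select}

Let $m'$ be a uniformly random $k$-subset of a set of size $\ell$. Then $\Pr[J\subseteq m']\le(k/\ell)^{|J|}$ for every $J$. Hence, for a fixed $k$-set $m$ and $\theta\ge1$,
\begin{equation}\label{eq:overlap}
\E\,\theta^{|m\cap m'|}=\sum_{J\subseteq m}(\theta-1)^{|J|}\Pr[J\subseteq m']\le e^{\theta k^2/\ell}.
\end{equation}

\begin{claim}\label{cl:select}
Let $|V|=\ell$, and let $\cM$ contain at least a quarter of the $k$-subsets of $V$. Let $\Sigma$ be an alphabet of size $q$, and give each $m\in\cM$ a labeling $\sigma_m\in\Sigma^m$. For $\lambda\in\Sigma^V$, put $\cM_\lambda=\{m\in\cM:\lambda|_m=\sigma_m\}$.
\begin{enumerate}
\item[(a)] For uniformly random $\lambda$, we have $\Pr[\cM_\lambda\ne\emptyset]\ge\frac14e^{-qk^2/\ell}$.
\item[(b)] For every $\theta\ge1$ there is $\lambda$ with $\cM_\lambda\neq\emptyset$ such that independent uniform $m,m'\in\cM_\lambda$ satisfy $\E\,\theta^{|m\cap m'|}\le4e^{\theta qk^2/\ell}$.
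\end{enumerate}
\end{claim}

\begin{proof}
Put $Z=|\cM_\lambda|$ and $Z_\theta=\sum_{m,m'\in\cM_\lambda}\theta^{|m\cap m'|}$. We have $\E Z=|\cM|q^{-k}$ and $\Pr[m,m'\in\cM_\lambda]\le q^{-2k+|m\cap m'|}$. By \eqref{eq:overlap} and the density of $\cM$,
\[
\E Z_\theta\le q^{-2k}\sum_{m,m'\in\cM}(\theta q)^{|m\cap m'|}\le K_\theta\,(\E Z)^2,\qquad\text{where } K_\theta=4e^{\theta qk^2/\ell}.
\]
Since $Z_1=Z^2$, part (a) follows from $\Pr[Z>0]\ge(\E Z)^2/\E[Z^2]$. For part (b), we have $\E Z_\theta\le K_\theta\,\E[Z^2]$. So some $\lambda$ with $Z>0$ satisfies $Z_\theta\le K_\theta Z^2$.
\end{proof}

Small overlaps are useful because they suppress high degrees. For a function $v$ from $\{0,1\}^W$ to a Euclidean space, and for $P\subseteq W$, put
\[
\tail_d(v,P)=\sum_{J\subseteq P,\ |J|>d}\|\widehat v(J)\| .
\]

\begin{claim}\label{cl:smooth}
Suppose all values of $v$ are unit vectors, and let $Y\subseteq W$ be uniformly random.
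\begin{enumerate}
\item[(a)] For every unit vector $\xi$ and every $P\subseteq W$, the function $z\mapsto\E[\langle\xi,v(Y)\rangle\mid Y\cap P=z]$ is pointwise within $\tail_d(v,P)$ of a polynomial of degree at most $d$.
\item[(b)] If $P,P'$ are independent, identically distributed subsets of $W$, then $\E\,\tail_d(v,P)\le2^{-d}\bigl(\E\,5^{|P\cap P'|}\bigr)^{1/2}$.
\end{enumerate}
\end{claim}

\begin{proof}
The function in (a) has Fourier coefficients $\langle\xi,\widehat v(J)\rangle$ for $J\subseteq P$. Truncate its expansion at degree $d$. For (b), use Cauchy--Schwarz and $\sum_J\|\widehat v(J)\|^2=1$:
\[
\Bigl(\sum_{|J|>d}\|\widehat v(J)\|\Pr[J\subseteq P]\Bigr)^2\le\sum_{|J|>d}\Pr[J\subseteq P]^2\le4^{-d}\sum_J4^{|J|}\Pr[J\subseteq P\cap P']=4^{-d}\,\E\,5^{|P\cap P'|}.\qedhere
\]
\end{proof}

\subsection{Large Evasive Families Imply Disjointness or Large Sign-Rank}\label{sec:large}

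Put $a=\disj(F)$ and $r=\srank(F)$, and set
\[
A=20a,\qquad d=\lceil\log(30r)\rceil,\qquad\beta=4d^2,\qquad k=2A^2\beta .
\]

\begin{claim}\label{cl:main}
If $F$ contains a $k$-evasive family on $V$, then $|V|<100k^2$.
\end{claim}

\begin{proof}
Suppose $\ell=|V|\ge100k^2$. By Claim~\ref{cl:two}, one of the following two cases holds.

\medskip\noindent
\textbf{Case 1: at least half of the functions $f_m$ have an \OR-pattern of size $A$.}
Write these patterns as $(c_m;B_{m,1},\dots,B_{m,A})$. For some bit $b$, the family $\cM$ of such $m$ with $f_m(c_m)=b$ contains at least a quarter of all $k$-subsets.

Let $\Sigma=\{0,1\}\times\{0,1,\dots,A\}$. For $S\subseteq[A]$ and $m\in\cM$, define $\sigma^S_m\in\Sigma^m$ as follows. The first component at $i\in m$ is the $i$th bit of $c_m$. The second is $j$ if $i\in B_{m,j}$ with $j\in S$, and is $0$ otherwise. Say that $\lambda\in\Sigma^V$ \emph{realizes} $S$ if $\lambda|_m=\sigma_m^S$ for some $m\in\cM$. By Claim~\ref{cl:select}(a) and $A\ge20$, a random $\lambda$ realizes each $S$ with probability at least
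\[
\tfrac14e^{-2(A+1)/100}\ge2^{-A/5}.
\]
Fix $\lambda=(c,\kappa)$, with $c\in\{0,1\}^V$ and $\kappa\in\{0,\dots,A\}^V$, that realizes at least $2^{4A/5}$ sets.

For $T\subseteq[A]$, put $Y_T=c\oplus\{i\in V:\kappa(i)\in T\}$. If $m$ witnesses that $S$ is realized, then
\[
m\cap Y_T=c_m\oplus\bigcup_{j\in S\cap T}B_{m,j}.
\]
Hence $F(x(m,m),y(Y_T))=b$ if and only if $S\cap T=\emptyset$.

If the realized sets shatter $X\subseteq[A]$, take one such row for each possible intersection with $X$, and the columns with $T\subseteq X$. They form a disjointness matrix on $X$, so $|X|\le a$. By Theorem~\ref{thm:sauer}, the number of realized sets is at most $(20e)^{A/20}<2^{3A/10}$. This is a contradiction.

\medskip\noindent
\textbf{Case 2: at least half of the functions $f_m$ have a restriction $h_m$ with block sensitivity at least $\beta$ everywhere.}
Let $\cM$ be the family of these $m$. Let $P_m\subseteq m$ be the set of free variables of $h_m$, and let $O_m\subseteq m$ be the set of variables fixed to $1$. Let $\sigma_m\in\{0,1\}^m$ be the indicator of $P_m$.

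Apply Claim~\ref{cl:select}(b) with $q=2$ and $\theta=5$, and view $\lambda$ as a set $W\subseteq V$. Every $m\in\cM_\lambda$ has $m\cap W=P_m$. For independent uniform $m,m'\in\cM_\lambda$,
\begin{equation}\label{eq:nine}
\E\,5^{|P_m\cap P_{m'}|}\le4e^{1/10}<9 .
\end{equation}
Since $P_m\subseteq W$ and $O_m\cap W=\emptyset$, for all $Y\subseteq W$ we have
\[
F\bigl(x(m,P_m\cup O_m),\,y(Y\cup(V\setminus W))\bigr)=h_m(Y\cap P_m).
\]

Let $r'$ be the sign-rank of this matrix, with rows $m\in\cM_\lambda$ and columns $Y\subseteq W$. Then $r'\le\min(r,2^{|W|})$. Represent its signs by inner products $\langle\xi_m,v(Y)\rangle$ in $\R^{r'}$. A small perturbation puts the vectors $v(Y)$ in general position without changing any sign. Apply the matrix $L$ of Theorem~\ref{thm:forster} to these vectors, apply $L^{-\mathsf T}$ to the $\xi_m$, and normalize. We may thus assume that all the vectors are unit vectors and that
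\[
\E_Y|\langle\xi_m,v(Y)\rangle|\ge\E_Y\langle\xi_m,v(Y)\rangle^2=1/r'\ge1/r\qquad\text{for every }m .
\]

By Claim~\ref{cl:smooth}(b) and \eqref{eq:nine}, some $m\in\cM_\lambda$ has $\tail_d(v,P_m)\le3\cdot2^{-d}\le1/(10r)$. For this $m$, define
\[
p(z)=\E[\langle\xi_m,v(Y)\rangle\mid Y\cap P_m=z].
\]
All terms in this average have the sign determined by $h_m(z)$. Hence $p$ sign-represents $h_m$, and $H=\max|p|\ge\E|p|\ge1/r$. By Claim~\ref{cl:smooth}(a), $p$ is within $H/10$ of a polynomial of degree at most $d$.

At an input where $|p|=H$, the function $h_m$ has $\beta=4d^2$ disjoint sensitive blocks. Flipping any one of them reverses the sign of $p$. This contradicts Claim~\ref{cl:markov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We exhibit two sources of evasive families. First, suppose the monomials of $f$ shatter $V$. Take $f_m$ from Claim~\ref{cl:core}, with
\[
x(m,X)=\alpha_m\cup X,\qquad y(Y)=([n]\setminus V)\cup Y .
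\]
Each $f_m$ has degree $k$, so this is a $k$-evasive family on $V$.

Second, suppose $(B_j)_{j\in V}$ are disjoint upward sensitive blocks at $z$. Put
\[
x(m,X)=y(X)=z\cup\bigcup_{j\in X}B_j,\qquad f_m(X)=f(y(X)).
\]
Each $f_m$ has sensitivity $k$ at $\emptyset$, so this is also a $k$-evasive family on $V$.

Since $k=O(a^2t^2)$, Claim~\ref{cl:main} gives
\begin{equation}\label{eq:both}
\vc(f)=O((at)^4)\qquad\text{and}\qquad\mbs(f)=O((at)^4).
\end{equation}
Now apply \eqref{eq:vc} and Theorem~\ref{thm:klmy}.
\end{proof}

\begin{remark}
Both parameters are needed. Disjointness has sign-rank at most $n+1$. Inner product and its complement have rank at most $n+1$ over $\mathbb F_2$, while the disjointness matrix on $[a]$ has rank $2^a$ over every field. So inner product has $\disj\le\log(n+1)$. Both problems have $\Dcc=\Omega(n)$.
\end{remark}

\subsection{Implications for One-Sided Representations}\label{sec:one}

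To prove Corollary~\ref{cor:one}, we need to know that disjointness has large one-sided rank. The entries are unbounded, so we first reweight the columns.

\begin{claim}\label{cl:orank}
Let $M$ be a real matrix of rank $r$, indexed by $S,T\subseteq[a]$. Suppose $|M(S,T)|\ge1$ for disjoint $S,T$, and $|M(S,T)|\le1/3$ otherwise. Then $a=O(\log^5(2r))$.
\end{claim}

\begin{proof}
Put $\rho=r+1$, $d=\lceil\log(200\rho)\rceil$ and $k=4d^2$. Suppose $a\ge10^5k^2\log\rho$. We derive a contradiction.

\paragraph{Reweighting.} Write $M(S,T)=\langle\xi_S,v_T\rangle$ in $\R^\rho$, where the last coordinate of every $v_T$ is $1$ and that of every $\xi_S$ is $0$. Perturb the other coordinates of the $v_T$ so that any $\rho$ of these vectors are linearly independent. For a small perturbation, the two bounds on $|M|$ hold with $0.9$ and $0.35$ in place of $1$ and $1/3$.

Take $L$ and the unit vectors $w_T$ from Theorem~\ref{thm:forster}. Let $\omega(T)$ be proportional to $\|Lv_T\|^{-2}$, with $\E\,\omega=1$ for uniformly random $T$. For $\xi\ne0$, let $\tilde\xi$ be the unit vector in the direction of $L^{-\mathsf T}\xi$. Then
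\begin{equation}\label{eq:lewis}
\frac{\omega(T)\langle\xi,v_T\rangle^2}{\E_{T'}\,\omega(T')\langle\xi,v_{T'}\rangle^2}=\rho\,\langle\tilde\xi,w_T\rangle^2=\rho\,\langle\tilde\xi\otimes\tilde\xi,\,w_T\otimes w_T\rangle .
\end{equation}
Taking $\xi$ to be the last basis vector shows that $\omega\le\rho$.

\paragraph{Choosing a row.} Let $S$ be a uniformly random $k$-subset of $[a]$, and put $\Phi(T)=w_T\otimes w_T$. Claim~\ref{cl:smooth}(b) and \eqref{eq:overlap} give $\E\,\tail_d(\Phi,S)\le2\cdot2^{-d}\le1/(100\rho)$.

Next put $\eta=1/\log\rho$. Since $\E\,\omega^{1+\eta}\le\rho^\eta=2$, hypercontractivity gives $\sum_J\eta^{|J|}\widehat\omega(J)^2\le4$. By Cauchy--Schwarz and $\Pr[J\subseteq S]\le(k/a)^{|J|}$,
\[
\E\sum_{\emptyset\ne J\subseteq S}|\widehat\omega(J)|\le2\Bigl(\sum_{J\ne\emptyset}\eta^{-|J|}\Pr[J\subseteq S]^2\Bigr)^{1/2}\le2\bigl(e^{k^2/(\eta a)}-1\bigr)^{1/2}<0.01 .
\]
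By Markov's inequality, some $S$ makes both random quantities at most four times these bounds. For this $S$, we have $\tail_d(\Phi,S)\le0.04/\rho$, and
\[
0.96\le\E[\omega(T)\mid T\cap S=z]\le1.04\qquad\text{for every }z\subseteq S .
\]

\paragraph{The contradiction.} Put $p(z)=\E[\omega(T)M(S,T)^2\mid T\cap S=z]$. Then $p(\emptyset)\ge0.9^2\cdot0.96>0.77$. For $z\ne\emptyset$, we have $0\le p(z)\le0.35^2\cdot1.04<0.13$. So $H=\max|p|$ is attained at $\emptyset$, and $p\le H/5$ elsewhere.

By \eqref{eq:lewis} and Claim~\ref{cl:smooth}(a), $p$ is within $0.04\,\E p\le H/10$ of a polynomial of degree at most $d$. The $k=4d^2$ singletons of $S$ now contradict Claim~\ref{cl:markov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
(a) Let $r=\max(\orank(F),\orank(\neg F))$. Squaring the entries of a one-sided representation of $F$ and subtracting $1/2$ shows that $\srank(F)\le r^2+1$. In a disjointness submatrix of $F$, the disjoint pairs are the $1$-entries of either $F$ or $\neg F$. Claim~\ref{cl:orank} therefore gives $\disj(F)=O(\log^5(2r))$. Now apply Theorem~\ref{thm:B}.

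(b) This is a special case of (a). Here one also has $\disj(F)\le\log r$, where $r$ is the larger nondeterministic rank. Indeed, a matrix supported exactly on the disjoint pairs becomes triangular, with nonzero diagonal, after reordering.

(c) Consider a $\mathsf{QMA}$ protocol for $F$ whose proof length and communication are at most $c$. Amplification \cite{MW05,Klauck11} reduces the error to $2^{-c}/10$ using $O(c^2)$ qubits of communication and the same proof length. Replace the proof by the maximally mixed state on $c$ qubits. The acceptance probability is then at least $2^{-c}/2$ on $1$-inputs, and at most $2^{-c}/10$ on $0$-inputs. The matrix of acceptance probabilities has rank $2^{O(c^2)}$ \cite{BW01}. Hence $\log\orank(F)=O(c^2)$. The same applies to $\neg F$, and (a) completes the proof.

Finally, suppose $f=p/q$. The matrices $p(x\wedge y)$ and $(q-p)(x\wedge y)$ have rank at most $2s$. Their supports are $F^{-1}(1)$ and $F^{-1}(0)$. As in (a) and (b), both $\disj(F)$ and $\log\srank(F)$ are $O(\log(2s))$. The sparsity bound in Theorem~\ref{thm:B} gives the result.
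\end{proof}

\subsection{Implications for Other Gadgets}\label{sec:gadget}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Suppose every $2\times2$ submatrix of $g$ has an even number of $1$'s. Then $g(x,y)=g(x,y_0)\oplus g(x_0,y)\oplus g(x_0,y_0)$ for any fixed $x_0,y_0$, so $g$ has the excluded form. We may therefore assume, after negating $g$ and the inputs of $f$ if necessary, that some $2\times2$ submatrix has exactly one $1$. Then $f\circ\AND$ is a submatrix of $G$. None of $\udisj$, $\disj$ and $\srank$ increases on passing to a submatrix.

Suppose first that $g$ also has a $2\times2$ submatrix with exactly one $0$. Then $G$ also contains $f'\circ\AND$, where $f'(z)=f([n]\setminus z)$. We have $\mathrm{s}(f)\le\mbs(f)+\mbs(f')$. Claim~\ref{cl:mbs} and \eqref{eq:both} bound this in each of the two required ways. By Theorem~\ref{thm:huang}, $\Dcc(G)=O(\Ddt(f))=O(\mathrm{s}(f)^6)$, with a constant depending on $g$.

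Otherwise, any two rows of $g$ that share a $1$ are equal. There are then labelings $\phi,\psi$ of the rows and columns such that $g(x,y)=1$ if and only if $\phi(x)=\psi(y)$. An \AND{} query to the gadget outputs is thus an equality test between two strings. With public coins, this costs $O(\log(1/\varepsilon))$ bits for error $\varepsilon$. Hence $\Rcc(G)=O(\Dand(f)\log(2\Dand(f)))$, and Theorems~\ref{thm:A} and~\ref{thm:B} apply.

Finally, let $g=\phi\oplus\psi$ with both functions nonconstant. Up to repeated rows and columns, $f\circ g$ is $f\circ\XOR$. For the sink function $f$ of \cite{CMS20}, this matrix has approximate rank $n^{O(1)}$ and randomized complexity $\Omega(\sqrt n)$. Its sign-rank is therefore $n^{O(1)}$. Razborov's bound \cite{Raz03} shows that a Boolean matrix of approximate rank $r$ has $\udisj=O(\log^2(2r))$. So $\disj(G)\le\udisj(G)=O(\log^2n)$, and both bounds fail.
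\end{proof}

\end{document}
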